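\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FWER}{\mathrm{FWER}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\hm}{\widehat m_0}

\title{On the consistency of monotone multiple tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiple test is consistent if its false discovery proportion (FDP) is asymptotically equal to its mean, the false discovery rate (FDR). Ditzhaus and Janssen characterized this property for adaptive linear step-up tests which estimate the number of true nulls from the large $p$-values only. We characterize it for every test whose threshold is monotone in the small $p$-values. If the FDR stays away from zero, such a test is consistent if and only if its nominal FDP is stable and its family-wise error rate tends to one. The result comes with finite sample bounds of optimal order and extends to Gaussian statistics with well conditioned correlation matrices. A counterexample shows that monotonicity cannot be omitted. For adaptive linear step-up tests we also determine which regimes are consistent. The answer is an explicit integral test of Kolmogorov--Petrovsky type. It is necessary and sufficient for arbitrary sparse or dense alternatives.
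\end{abstract}

\noindent\textbf{MSC:} Primary 62G10; secondary 62G20, 62J15.\\
\textbf{Keywords:} false discovery proportion, family-wise error rate, adaptive Benjamini--Hochberg test, Harris inequality, boundary crossing, integral test.

\section{Introduction}\label{sec:intro}
When $m$ hypotheses are tested at once, the error actually committed is often measured by $\FDP=V/R$, the share of the $V$ false rejections among all $R$ rejections. The test of Benjamini and Hochberg \cite{BH}, or BH test, bounds the mean $\FDR=\E(\FDP)$ by a level $\alpha$. Adaptive tests gain power by replacing $m$ in its critical values with an estimator $\hm$ of the number $m_0$ of true nulls, see \cite{BKY,BR,HJ,STS}. A bound on the mean says little about a single experiment unless the FDP is close to that mean. If $\FDP-\FDR\to0$ in probability as $m\to\infty$, the test is called \emph{consistent}.

In fixed mixture models, limit theorems for the FDP are due to Genovese and Wasserman \cite{GW} and Neuvial \cite{Neu}. Chi \cite{Chi} found a critical level below which the BH test makes only boundedly many rejections, and he treated the critical level itself under smoothness assumptions. For arbitrary alternatives, Ferreira and Zwinderman \cite[Proposition 2.2]{FZ} proved that the BH test is consistent iff $R\to\infty$. More recently, Kluger and Owen \cite{KO} obtained central limit theorems in factor models, and Meah, Blanchard and Roquain \cite{MBR} gave confidence envelopes for the FDP which remain accurate under sparsity.

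The closest work is that of Ditzhaus and Janssen \cite{DJ}, published in revised form as \cite{DJ2}; we use the numbering of \cite{DJ}. They consider estimators depending only on the $p$-values above some $\lambda<1$. They fix $\alpha$ and assume $m_0/m\to\kappa_0>0$ and $\hm\le Km$. By their Theorem 4.2, consistency holds iff $\hm/m$ is asymptotically constant and $R^{(1,\lambda)}\to\infty$. Here $R^{(1,\lambda)}$ is the unobservable number of rejections after one true null $p$-value has been set to zero. Two questions remain. Other estimators and general random critical values are left for future research in \cite[Section 7]{DJ}. Moreover, the explicit condition on the alternatives in \cite[Theorem 5.3]{DJ} is only sufficient. We address both questions. For the first we replace moment formulas by a correlation inequality, and for the second we solve a boundary crossing problem.

\textbf{Outline of the results.} Section \ref{sec:prelim} introduces the monotone tests. They contain the tests of \cite{DJ}, all plug-in tests with coordinatewise increasing estimators, and all step-up and step-down tests with deterministic critical values. Section \ref{sec:var} gives finite sample bounds. The characterization of consistency is Theorem \ref{thm:main}, and Theorem \ref{thm:counter} shows that it is false for unrestricted estimators. Section \ref{sec:regimes} contains the integral test for the regime. Section \ref{sec:dep} treats dependent Gaussian statistics. A summary follows in Section \ref{sec:disc}, and Section \ref{sec:proofs} contains the proofs.

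\section{Preliminaries}\label{sec:prelim}
\subsection{The model and general threshold tests}
We observe $p$-values $p_1,\dots,p_m\in[0,1]$. The true nulls form a nonrandom set $I_0$ of size $m_0\ge1$, and $m_1=m-m_0$. Outside Section \ref{sec:dep} we assume basic independence:
\begin{enumerate}
\item[\textbf{(BI)}] The $p_i$, $i\in I_0$, are i.i.d.\ uniform on $[0,1]$ and independent of $(p_i)_{i\notin I_0}$. The joint law of $(p_i)_{i\notin I_0}$ is arbitrary.
\end{enumerate}
The law of the $p$-values, called the \emph{regime}, may change freely with $m$. So may the level $\alpha\in(0,1)$, unless we say that it is fixed. Limits are taken as $m\to\infty$, and for random variables they are limits in probability. We call $Z_m$ \emph{stable} if $Z_m-c_m\to0$ for some constants $c_m$. Monotonicity is always meant in the weak sense.

Let $V_m(t)$ and $S_m(t)$ count the $p$-values in $[0,t]$ of the true and the false nulls, respectively, and let $R_m(t)=V_m(t)+S_m(t)$. A \emph{threshold test} rejects the hypotheses with $p_i\le T_m$, where $T_m\in[0,1]$ is a measurable function of the $p$-values. We write $V_m=V_m(T_m)$, $R_m=R_m(T_m)$ and
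\[
\FDP_m=\frac{V_m}{R_m\vee1},\qquad \FDR_m=\E(\FDP_m),\qquad \FWER_m=P(V_m>0),\qquad Q_m=\frac{m_0T_m}{R_m\vee 1}.
\]
We call $Q_m$ the \emph{nominal FDP}. With $0/0=0$ we have $\FDP_m/Q_m=V_m/(m_0T_m)$.

\subsection{Monotone tests and adaptive step-up tests}
Fix $\lambda\in(0,1]$. Our structural assumption is the following.
\begin{enumerate}
\item[\textbf{(M)}] For each $j$ and all values of the other $p$-values, $p_j\mapsto T_m$ is decreasing on $[0,\lambda]$.
\end{enumerate}
Nothing is required of the dependence on $p$-values above $\lambda$.

\begin{example}\label{ex:tests}
\begin{enumerate}[(a)]
\item Let $0=\widehat\alpha_{0:m}\le\dots\le\widehat\alpha_{m:m}\le1$ be random critical values, each decreasing in every $p_j\in[0,\lambda]$. The step-up and the step-down test both have the threshold $T_m=\widehat\alpha_{R_m:m}$ and satisfy (M). Indeed, raising $p_j$ within $[0,\lambda]$ raises the order statistics and lowers the critical values.
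\item The \emph{adaptive test} with estimator $\hm>0$ is the step-up test with $\widehat\alpha_{i:m}=\min\{i\alpha/\hm,\lambda\}$. Equivalently,
\begin{equation}\label{eq:T}
T_m=\max\{t\in[0,\lambda]:R_m(t)\ge \hm t/\alpha\}.
\end{equation}
Replacing $\hm$ by $\hm\vee(\alpha R_m(\lambda)/\lambda)$ does not change this test. As in \cite{DJ}, we therefore assume $\hm\ge\alpha R_m(\lambda)/\lambda$. Then $T_m=\alpha R_m/\hm$, and so
\begin{equation}\label{eq:Q}
Q_m=\alpha m_0/\hm\quad\text{on }\{R_m>0\}.
\end{equation}
\end{enumerate}
\end{example}

We call $\hm$ \emph{monotone} if it is increasing in every $p_j\in[0,\lambda]$. In this case (M) holds. The estimators of \cite{DJ} are the functions of $(R_m(t))_{t\ge\lambda}$. We call them \emph{tail estimators}. They are monotone because they are constant in $p_j\in[0,\lambda]$. The choice $\lambda=1$ admits all coordinatewise increasing estimators, such as the quantile and two-stage estimators in \cite{BKY,BR}. The BH test is the case $\lambda=1$, $\hm=m$.

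Finally, let $\G_m$ be generated by $(p_i)_{i\notin I_0}$ and $(p_i\mathbf 1\{p_i>\lambda\})_{i\in I_0}$. Tail estimators and $V_m(\lambda)$ are $\G_m$-measurable. Given $\G_m$, the true null $p$-values in $[0,\lambda]$ are i.i.d.\ uniform on $[0,\lambda]$.

\section{The variability of $\FDP_m$}\label{sec:var}
The FDP vanishes on $\{V_m=0\}$, so this event is an obvious obstacle to concentration at $Q_m$. For monotone tests it is the only one. Put
\[
\varepsilon_m=1-\FWER_m,\qquad \Delta_m=\E\min\Bigl\{1,\Bigl(\frac{\FDP_m}{Q_m}-1\Bigr)^2\Bigr\}.
\]

\begin{theorem}\label{thm:finite}
\begin{enumerate}[(a)]
\item Under (M) we have, for every $m$ and every regime,
\[
\varepsilon_m\le\Delta_m\le\frac{18}{\min\{\log(1/\varepsilon_m),\,2\lambda m_0\}}.
\]
\item Both bounds have the optimal order in $\varepsilon_m$. For the BH test at any fixed level there are regimes with $\varepsilon_m\to0$ and $\Delta_m=O(\varepsilon_m)$, and regimes with $\varepsilon_m\to0$ and $\liminf\Delta_m\log(1/\varepsilon_m)>0$.
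\end{enumerate}
\end{theorem}

For tail estimators, the variance formula of \cite[Theorem 3.1]{DJ} involves $R_m^{(1,\lambda)}$. It can be turned into two-sided bounds in terms of the actual number of rejections.

\begin{theorem}\label{thm:variance}
Let $\hm$ be a tail estimator, $q_m=\alpha V_m(\lambda)/(\lambda\hm)$ and $a_m=\alpha R_m(\lambda)/(\lambda\hm)$. Then the adaptive test satisfies
\[
\frac14\,\E\Bigl(\frac{q_m^2(1-a_m)^2}{R_m\vee1}\Bigr)\le\Var(\FDP_m)-\Var(q_m)\le\E\Bigl(\frac{q_m}{R_m\vee1}\Bigr).
\]
\end{theorem}

For the BH test $q_m=\alpha m_0/m$ and $a_m=\alpha$. If $\alpha$ is fixed and $\liminf m_0/m>0$, its FDP thus has a variance of the exact order $\E(1/(R_m\vee1))$ in every regime.

\section{The consistency of monotone multiple tests}\label{sec:cons}
\begin{theorem}\label{thm:main}
Suppose that (M) holds and $m_0\to\infty$.
\begin{enumerate}[(a)]
\item The following are equivalent:
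\[
\text{(i) }\FWER_m\to1,\quad\text{(ii) }V_m\to\infty,\quad\text{(iii) }m_0T_m\to\infty,\quad\text{(iv) }\FDP_m/Q_m\to1.
\]
\item Let $c_m>0$ be constants. Then $\FDP_m/c_m\to1$ iff $Q_m/c_m\to1$ and $\FWER_m\to1$.
\item If $\liminf\FDR_m>0$, the following are equivalent:
\begin{enumerate}[(i)]
\item The test is consistent.
\item $Q_m$ is stable and $\FWER_m\to1$.
\item $Q_m$ is stable and $R_m\to\infty$.
\end{enumerate}
\end{enumerate}
For adaptive tests, $Q_m$ may be replaced by $\alpha m_0/\hm$ in (b) and (c).
\end{theorem}

If $\FDR_m\to0$, consistency is trivial. Hence (c), applied along subsequences, decides consistency in all cases. Part (b) with $c_m=\FDR_m$ gives a relative version, which is informative also when $\FDR_m\to0$.

\begin{remark}
\begin{enumerate}[(a)]
\item Under the assumptions of \cite[Theorem 4.2]{DJ} we have $\liminf\FDR_m>0$, and $\alpha m_0/\hm$ is stable iff $\hm/m$ is. So $R_m^{(1,\lambda)}$ can be replaced by the observable $R_m$ in that theorem. The condition $\FWER_m\to1$, noted in \cite{DJ} to be necessary, is also sufficient for stable estimators. Furthermore, consistency at one level implies $V_m\to\infty$, whereas \cite[Theorem 4.4]{DJ} needs consistency on an interval of levels.
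\item For the BH test with arbitrary levels and $m_0\to\infty$, we have $\FDP_m/\FDR_m\to1$ iff $\FWER_m\to1$.
\item Lemma 5.8 of \cite{DJ} concerns the critical values $i\alpha/(m+b-ai)$, which are related to the rejection curve of \cite{FDRo}. Here $Q_m=\alpha m_0/(m+b-aR_m)$ on $\{R_m>0\}$. Under the assumptions of that lemma, consistency holds iff $R_m\to\infty$ and $aR_m/m$ is stable. No condition on a second modified $p$-value vector is needed.
\end{enumerate}
\end{remark}

One would like to have (c) for every estimator $\hm$. This is false, and the exceptional limits can be identified exactly. The use of irrationality in part (a) below is borrowed from the proof of \cite[Theorem 4.4]{DJ}.

\begin{theorem}\label{thm:counter}
Let $c\in(0,1)$.
\begin{enumerate}[(a)]
\item Let $m_0\to\infty$. For arbitrary threshold tests, $R_m\to\infty$ and $Q_m\to c$ together imply $\FDP_m\to c$. If $c$ is irrational, the converse holds too.
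\item If $c$ is rational, there are a fixed level, regimes with $m_0/m\to\kappa_0\in(0,1)$ and an estimator $\hm\in\{m,2m\}$ such that the adaptive test with $\lambda=1$ has $\FDP_m\to c$, although $R_m\not\to\infty$ and $\hm/m$ is not stable.
\end{enumerate}
\end{theorem}

\section{Consistent and inconsistent regimes}\label{sec:regimes}
It remains to decide which regimes give $\FWER_m\to1$. In this section we consider adaptive tests and assume $m_0\to\infty$. By \eqref{eq:T}, the question is whether $V_m(t)$ reaches the boundary $\hm t/\alpha-S_m(t)$, which can be very irregular.

Let $A\subset[1,\infty)$ be nonempty and bounded, and let $b:A\to\R$. Write $u^\pm=\max\{\pm u,0\}$. We define the standardized gap and its regularization by
\[
z(x)=\frac{b(x)^+-x}{\sqrt x}\quad(x\in A),\qquad
h(y)=\inf_{x\in A}\,(z(x)\vee1)\sqrt{\max\Bigl\{\frac xy,\frac yx\Bigr\}}\quad(y>0),
\]
and we put
\begin{equation}\label{eq:J}
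J(b)=\sup_{x\in A}z(x)^-+\int_0^\infty h(y)\,e^{-h(y)^2/2}\,\frac{dy}{y}.
\end{equation}
The first term is large if the boundary lies far below the mean at some point. The second adds up many small chances of crossing. It has the form of the Kolmogorov--Petrovsky integral \cite{Erd,IM}, and the passage from $z$ to $h$ makes the usual monotonicity assumptions unnecessary. For Brownian motion, irregular boundaries can also be handled in terms of capacities \cite{EG}.

Fix $\theta\in(0,\lambda)$ and let $\widehat\rho_m=\hm/(\alpha m_0)$. For a $\G_m$-measurable variable $\rho_m$, thought of as an approximation of $\widehat\rho_m$, define
\[
b_m(x)=\rho_mx-S_m(x/m_0),\qquad 1\le x\le\theta m_0.
\]
For necessity we exclude tests which reject almost up to $\lambda$:
\begin{enumerate}
\item[\textbf{(S)}] $P(T_m\le\theta)\to1$.
\end{enumerate}
The BH test at a fixed level satisfies (S) with $\theta=\alpha$. Assumption (A4) of \cite{DJ}, which is used there for the same purpose, also implies (S) for some $\theta$.

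\begin{theorem}\label{thm:integral}
\begin{enumerate}[(a)]
\item Let $\sqrt{m_0}\,(\widehat\rho_m-\rho_m)^+$ be tight. If $J(b_m)\to\infty$, then $\FWER_m\to1$.
\item Let $\sqrt{m_0}\,(\widehat\rho_m-\rho_m)^-$ be tight, let $\hm$ be monotone and suppose (S). If $\FWER_m\to1$, then $J(b_m)\to\infty$.
\end{enumerate}
\end{theorem}

For tail estimators we may choose $\rho_m=\widehat\rho_m$. Together with Theorem \ref{thm:main}(c) this gives the following.

\begin{corollary}\label{cor:tail}
Let $\hm$ be a tail estimator and $\rho_m=\widehat\rho_m$. Suppose (S) and $\liminf\FDR_m>0$. Then the adaptive test is consistent iff $\alpha m_0/\hm$ is stable and $J(b_m)\to\infty$.
\end{corollary}

\subsection{Independent and identically distributed alternatives}
Now let the $p_i$, $i\notin I_0$, be i.i.d.\ with an arbitrary distribution function $F_{1,m}$. Then the criterion becomes deterministic. The function
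\[
\mu_m(x)=\E R_m(x/m_0)=x+m_1F_{1,m}(x/m_0)
\]
is strictly increasing. For constants $\rho_m$ we define $\bar b_m$ on $\mu_m([1,\theta m_0])$ by $\bar b_m(\mu_m(x))=\rho_mx$. Its standardized gap at the point $\mu_m(x)$ is $(\rho_mx-\mu_m(x))/\sqrt{\mu_m(x)}$.

\begin{theorem}\label{thm:iid}
Let the constants $\rho_m$ be bounded away from $0$ and $\infty$. Then $J(b_m)\to\infty$ in probability iff $J(\bar b_m)\to\infty$.
\end{theorem}

In particular, for fixed $\alpha$ and $\liminf m_0/m>0$, the BH test is consistent iff $J(\bar b_m)\to\infty$ for $\rho_m=m/(\alpha m_0)$. For concave alternatives the integral disappears, and the estimator needs no rate of convergence.

\begin{corollary}\label{cor:concave}
Let each $F_{1,m}$ be concave on $[0,1]$. Suppose that $\hm$ is monotone, (S) holds and $\widehat\rho_m\to\rho\in[1,\infty)$. Then $\FDP_m\to1/\rho$ iff
\begin{equation}\label{eq:concave}
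\liminf_{m\to\infty}m_1F_{1,m}(x/m_0)\ge(\rho-1)x\quad\text{for every }x\ge1.
\end{equation}
\end{corollary}

The sufficient condition in \cite[Remark 5.4(a)]{DJ} asks for $\mu_m(x_m)\ge(\rho+\delta)x_m$ with some $\delta>0$ and $x_m\to\infty$. Under concavity, the exact condition is thus obtained by removing the margin $\delta$. Without concavity the dividing line is much finer.

\begin{example}\label{ex:loglog}
Consider the BH test at a fixed level. Let $m_1\to\infty$, $m_1/m\to0$, $\rho_m=m/(\alpha m_0)$ and $1\le\gamma_m\le\log m_1$. Let $y_m(x)\ge0$ solve $y+\gamma_m\sqrt y=\rho_mx$, and for large $m$ put
\[
F_{1,m}(x/m_0)=\min\{1,(y_m(x)-x)^+/m_1\}.
\]
Then $\E R_m(t)<mt/\alpha$ for all $t>0$, so the mean count never reaches the Simes line. Nevertheless, the test is consistent iff
\[
\gamma_me^{-\gamma_m^2/2}\log m_1\to\infty.
\]
It is consistent for $\gamma_m^2=2\log\log m_1$ and inconsistent for $\gamma_m^2=2\log\log m_1+\log\log\log m_1$.
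\end{example}

\section{Dependent $p$-values}\label{sec:dep}
The proof of Theorem \ref{thm:main} uses no formula for the FDR. It therefore applies in some models where none is available. Correlated two-sided Gaussian tests are an example; for them the BH test need not even control the FDR \cite{Dob}. Let $\bar\Phi$ be the standard normal survival function.

\begin{theorem}\label{thm:gauss}
Let $(X_1,\dots,X_m)$ be Gaussian with unit variances, with $\E X_i=0$ for $i\in I_0$ and arbitrary means otherwise. Suppose that the eigenvalues of the correlation matrix lie in $[\tau,1/\tau]$ for a fixed $\tau\in(0,1)$. Let $p_i=\bar\Phi(X_i)$ for all $i$, or $p_i=2\bar\Phi(|X_i|)$ for all $i$. Then Theorem \ref{thm:main} holds with this model in place of (BI).
\end{theorem}

The correlations may have either sign and may link true nulls with false ones.

\section{Discussion and summary}\label{sec:disc}
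For a monotone test whose FDR stays away from zero, consistency amounts to two conditions:
\begin{enumerate}[(i)]
\item The nominal FDP is stable. For adaptive tests this concerns the estimator only.
\item With probability tending to one, at least one false rejection is made. For adaptive tests this is decided by the functional \eqref{eq:J}.
\end{enumerate}
Monotonicity links (ii) to the divergence of $V_m$ and $R_m$. Without it, a test can select outcomes with few rejections on which the FDP happens to have the right rational value.

The integral test is less general than Theorem \ref{thm:main}. It is proved under (BI), and its necessity uses (S). Unless $\hm$ is a tail estimator or the alternatives are concave, its two directions meet only if $\widehat\rho_m$ has a $\G_m$-measurable approximation with error $O_P(m_0^{-1/2})$. We have not optimized the constants in Section \ref{sec:var}.

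\section{Proofs}\label{sec:proofs}
We mostly omit the index $m$. Harris' inequality \cite{Har} states that two events which are increasing in each of finitely many independent real variables are nonnegatively correlated. We also use that $V(t)/t$ is a reverse martingale, see \cite{STS}. By Doob's inequalities,
\begin{equation}\label{eq:doob}
\E\sup_{t\le s\le1}\Bigl(\frac{V(s)}{m_0s}-1\Bigr)^2\le\frac4{m_0t},\qquad
P\Bigl(\sup_{0<s\le1}\frac{V(s)}{m_0s}>L\Bigr)\le\frac1L.
\end{equation}

\subsection{Proof of Theorem \ref{thm:finite}}
\underline{(a):} Let $0<t\le\lambda/2$. Given $\G$, the events $\{T\le t\}$ and $\{V(t)=0\}$ are increasing in the true null $p$-values in $[0,\lambda]$. Together they imply $V=0$. Harris' inequality yields
\begin{equation}\label{eq:harris}
P(V=0\mid\G)\ge P(T\le t\mid\G)\,D,\qquad D=P(V(t)=0\mid\G)=(1-t/\lambda)^{V(\lambda)}.
\end{equation}
Since $V(\lambda)$ is binomial, $\E(1/D)=(1+\lambda t/(\lambda-t))^{m_0}\le e^{2m_0t}$. By the Cauchy--Schwarz inequality,
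\begin{equation}\label{eq:smallT}
P(T\le t)\le\bigl(\E(\mathbf 1\{T\le t\}D)\,\E(1/D)\bigr)^{1/2}\le\sqrt\varepsilon\,e^{m_0t}.
\end{equation}
Let $L=\min\{\log(1/\varepsilon),2\lambda m_0\}$. We may assume $L>0$. With $t=L/(4m_0)$, \eqref{eq:doob} and \eqref{eq:smallT} give
\[
\Delta\le P(T\le t)+\frac4{m_0t}\le e^{-L/4}+\frac{16}L\le\frac{18}L.
\]
The lower bound holds because $\FDP/Q=0$ on $\{V=0\}$.

\underline{(b):} First let $m_0=\lceil m/2\rceil$. Let the false null $p$-values all equal $1$ with probability $m^{-1/2}$, and all equal $0$ otherwise. In the first case $\FDP=\mathbf 1\{V>0\}$, so $V=0$ has conditional probability at least $1-\alpha$. In the second case $T\ge\alpha m_1/m$, and \eqref{eq:doob} applies. Hence
\[
(1-\alpha)m^{-1/2}\le\varepsilon\le\Delta\le m^{-1/2}+O(1/m).
\]

Next let all false null $p$-values be $0$, with $m_1\to\infty$ and $m_1/m\to0$. Put $q=\alpha m_0/m$. From $T\ge\alpha m_1/m$ we get $\varepsilon\le e^{-qm_1}$. Define $t$ by $mt/\alpha=m_0t+m_1+\sqrt{m_1}$. Then $m_0t$ is of order $m_1$. By the central limit theorem, the probability of $V(t)\ge m_0t+\sqrt{m_1}$ stays away from zero. On this event $R\ge mt/\alpha=(m_1+\sqrt{m_1})/(1-q)$, and so
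\[
\FDP=1-\frac{m_1}R\ge q+\frac{1-q}{1+\sqrt{m_1}}.
\]
As $Q=q$, we obtain $\liminf m_1\Delta>0$, and the claim follows.\qed

\subsection{Proof of Theorem \ref{thm:variance}}
Write $\E^*$ for the expectation given $\G$, and read $R$ as $R\vee1$ in denominators. Put $n=V(\lambda)$, $w=\E^*(1/R)$ and $\sigma^2=\E^*(\FDP-q)^2$. It suffices to show $\E^*\FDP=q$ and $q^2(1-a)^2w/4\le\sigma^2\le qw$. This is trivial for $n=0$.

For $n\ge1$ we first repeat the leave-out computation of \cite{DJ,FZ}. Select $j\le n$ of the true null $p$-values in $[0,\lambda]$, and let $R^{(j)}$ be the number of rejections after setting them to $0$. They are all rejected iff they are all at most $\alpha R^{(j)}/\hm$, and then $R=R^{(j)}$. This bound is at most $\lambda$ and conditionally independent of the selected values. Therefore
\[
\E^*\frac VR=q,\qquad \E^*\frac V{R^2}=q\,\E^*\frac1{R^{(1)}},\qquad \E^*\frac{V(V-1)}{R^2}=q^2\Bigl(1-\frac1n\Bigr),
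\]
and $\sigma^2=\E^*(V/R^2)-q^2/n$. Since $R^{(1)}\ge R\vee1$, we get $\sigma^2\le qw\le w$. Moreover, $q^2/n=qa/R(\lambda)\le qaw$. Consequently,
\[
q(1-a)w\le qw-\frac{q^2}n=\sigma^2+\E^*\frac{q-\FDP}R\le\sigma^2+\sigma\sqrt w\le2\sigma\sqrt w,
\]
which is the lower bound.\qed

\subsection{Proof of Theorem \ref{thm:main}}
Apart from $\E V(t)=m_0t$, we use only two facts. They follow from \eqref{eq:doob} and \eqref{eq:smallT}, respectively:
\begin{gather}
\lim_{K\to\infty}\limsup_{m\to\infty}P\Bigl(\sup_{K/m_0\le t\le1}\Bigl|\frac{V(t)}{m_0t}-1\Bigr|>\delta\Bigr)=0\quad\text{for all }\delta>0,\label{eq:LLN}\\
P(V=0)\to0\quad\Longrightarrow\quad P(T\le K/m_0)\to0\text{ for all }K>0.\label{eq:DEL}
\end{gather}

\underline{(a):} By \eqref{eq:DEL}, (i) implies (iii). By \eqref{eq:LLN}, (iii) implies (iv) and (ii). Each of these implies (i).

\underline{(b):} Both sides imply $\FWER\to1$, and hence $\FDP/Q\to1$ by (a). The equivalence follows.

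\underline{(c):} We first show that for every threshold test
\begin{equation}\label{eq:suff}
R\to\infty\quad\Longrightarrow\quad\FDP-Q\to0.
\end{equation}
On $\{m_0T\le K\}$ we have $|\FDP-Q|\le(V(K/m_0)+K)/(R\vee1)$, which tends to $0$. On $\{m_0T>K\}$, outside the event in \eqref{eq:LLN} with $\delta<1$, we have $|\FDP-Q|\le\delta Q\le\delta/(1-\delta)$. This proves \eqref{eq:suff}.

Consistency and $\liminf\FDR>0$ imply $\FWER\to1$. By (a) this in turn implies $R\to\infty$. So each of the three statements implies $\FDP-Q\to0$. Since $\FDP$ is bounded, it is stable iff the test is consistent. Thus (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(i).

The last assertion follows from \eqref{eq:Q}, because each statement involved implies $P(R>0)\to1$.\qed

\subsection{Proof of Theorem \ref{thm:counter}}
\underline{(a):} The first claim follows from \eqref{eq:suff}. On $\{R\le K\}$ the FDP lies in a fixed finite set of rationals. So $\FDP\to c\notin\mathbb Q$ forces $R\to\infty$, and then $Q\to c$ by \eqref{eq:suff}.

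\underline{(b):} Write $c=v/(v+s)$ with integers $v,s\ge1$. Take $\alpha\in(c,1)$, $\kappa_0=c/\alpha$ and $m_0=\lfloor\kappa_0m\rfloor$. Choose $t_0\in(0,1)$ and $\delta>0$ with
\[
\frac1\alpha<\kappa_0+\frac{1-\kappa_0}{t_0}<(1+\delta)\kappa_0+\frac{1-\kappa_0}{t_0}<\frac2\alpha.
\]
Put $s$ false null $p$-values at $0$ and the others at $t_0$. Let $R'$ be the number of rejections of the BH test at level $\alpha/2$. Define $\hm=2m$ if $R'=v+s$, and $\hm=m$ otherwise.

For large $m$ we have $\FDP=c$ on $\{R'=v+s\}$. Elsewhere the test agrees with the BH test at level $\alpha$. The threshold of the latter is at least $t_0$ with probability tending to one, so its FDP tends to $\alpha\kappa_0=c$ by (a). Hence $\FDP\to c$.

It remains to show $\liminf P(R'=j+s)>0$ for $j=v$ and $j=v+1$. Note that $S(t)\le s+m_1t/t_0$. For a large constant $K$ and all large $m$ we therefore have
\[
(1+\delta)m_0t+S(t)+j<2mt/\alpha\quad\text{for all }t\ge K/m_0.
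\]
By \eqref{eq:LLN} we may also assume that, with probability at least $1/2$, $V(t)\le(1+\delta)m_0t$ for all these $t$. Let $B$ be the event $V(\alpha/(2m))=V(K/m_0)=j$. By Poisson approximation, $P(B)$ has a positive limit. Given $B$, the other true null $p$-values are i.i.d.\ uniform on $(K/m_0,1]$, so their counting process is stochastically dominated by the unconditional process $V(\cdot)$. Thus, with conditional probability at least $1/2$, $R(t)<2mt/\alpha$ for all $t\ge K/m_0$. In that case the threshold at level $\alpha/2$ lies in $[\alpha/(2m),K/m_0)$, and $R'=j+s$.\qed

\subsection{Two boundary crossing lemmas}
Let $\psi(g)=ge^{-g^2/2}$, which is decreasing on $[1,\infty)$. Denote the integral in \eqref{eq:J} by $J_0(b)$. It is increasing and subadditive as a function of the domain $A$. Moreover,
\begin{equation}\label{eq:Jbounded}
A\subset[x_0,\infty)\ \text{ and }\ z(x)\vee1\ge a\sqrt{x/x_0}\ \text{ on }A\quad\Longrightarrow\quad J_0(b)\le C(a),
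\end{equation}
where $C(a)<\infty$ depends on $a>0$ only. Indeed, in this case $h(y)\ge\max\{1,\sqrt{x_0/y},a\sqrt{y/x_0}\}$.

Let $W$ be a standard Brownian motion. For absolutely continuous $f$ with $f(0)=0$ put $\|f\|^2=\int_0^\infty f'(x)^2dx$. If $\|f\|<\infty$, the Cameron--Martin formula and the Cauchy--Schwarz inequality give, for measurable sets $B$ of paths,
\begin{equation}\label{eq:CM}
P(W\in B)^2\le e^{\|f\|^2}P(W+f\in B),\qquad P(W+f\in B)^2\le e^{\|f\|^2}P(W\in B).
\end{equation}
Put $\pi(b)=P(W(x)\le b(x)^+-x\text{ for all }x\in A)$. The next proof adapts the classical second moment approach to integral tests, compare \cite{Erd}.

\begin{lemma}\label{lem:BM}
There are a universal constant $C$ and, for each $M>0$, constants $c(M)>0$ and $M'<\infty$ such that the following holds for all $A$ and $b$.
\begin{enumerate}[(a)]
\item $\pi(b)\le C/J(b)$.
\item If $J(b)\le M$, then $\pi(b)\ge c(M)$.
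\item If $J(b)\le M$ and $|\tilde b-b|\le f$ on $A$ with $\|f\|^2\le M$, then $J(\tilde b)\le M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take increasing finite subsets of $A$ whose union carries a dense subset of the graph of $z$. Along them $\pi$ decreases to $\pi(b)$, by continuity of $W$, and $J$ increases to $J(b)$, by monotone convergence. So in (a) and (b) we may assume $A=\{x_1,\dots,x_n\}$. The letter $C$ denotes varying universal constants.

Put $u_k=\log x_k$, $z_k=z(x_k)$ and $g_k=z_k\vee1$. The Ornstein--Uhlenbeck process $X(u)=e^{-u/2}W(e^u)$ is stationary with covariance $e^{-|u-u'|/2}$, and
\[
\pi(b)=P(X(u_k)\le z_k\text{ for all }k),\qquad J_0(b)=\int_\R\psi\bigl(\min_kg_ke^{|u-u_k|/2}\bigr)du.
\]
Select an index $i$ with minimal $z_i$ and remove the cluster of all $k$ with $|u_k-u_i|\le g_i^{-2}$. Repeat this with the remaining indices until none is left. Let $\mathcal D$ be the set of selected indices. Then $z_k\ge z_i$ on the cluster of $i$, and
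\begin{equation}\label{eq:sep}
|u_i-u_j|>\max\{g_i^{-2},g_j^{-2}\}\quad\text{for distinct }i,j\in\mathcal D.
\end{equation}
Let $w_i=g_i^{-1}e^{-g_i^2/2}$ and $w=\sum_{i\in\mathcal D}w_i$. Mills' bounds give $w_i/6\le\bar\Phi(g_i)\le w_i$. We claim that
\begin{equation}\label{eq:Jw}
w/2\le J_0(b)\le6w.
\end{equation}
The intervals $|u-u_i|\le g_i^{-2}/2$, $i\in\mathcal D$, are disjoint. On the $i$th one the argument of $\psi$ is at most $(g_i^2+1)^{1/2}$, so the integrand is at least $\psi(g_i)/2$. This gives the lower bound. For $k$ in the cluster of $i$ we have
\[
g_ke^{|u-u_k|/2}\ge g_i\exp\bigl((|u-u_i|-g_i^{-2})^+/2\bigr).
\]
The integral of $\psi$ of the right-hand side is $2w_i+4\int_{g_i}^\infty e^{-s^2/2}ds\le6w_i$. This gives the upper bound.

\underline{(a):} Let $N=\sum_{i\in\mathcal D}\mathbf 1\{X(u_i)>g_i\}$. For $r\in\mathbb Z$ let $N_r$ be the part of this sum with $u_i\in[r,r+1)$. Consider $i,j\in\mathcal D$ with $g_j\ge g_i$ and $d=|u_i-u_j|\le1$. The variance of $X(u_i)+X(u_j)$ is $2+2e^{-d/2}\le4(1-d/8)$. Hence
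\[
\frac{(g_i+g_j)^2}{2+2e^{-d/2}}\ge g_i^2+\frac{g_j^2-g_i^2}4+\frac{g_i^2d}8,
\]
and the Gaussian tail bound for the sum gives
\[
P(X(u_i)>g_i,\,X(u_j)>g_j)\le w_i\exp\Bigl(-\frac{g_j^2-g_i^2}8-\frac{g_i^2d}{16}\Bigr).
\]
Fix $i$ and integers $k,l\ge0$. By \eqref{eq:sep}, the points $u_j$ with $g_j^2-g_i^2\in[k,k+1)$ are more than $g_i^{-2}/(k+2)$ apart. So at most $2(k+2)$ of them satisfy $g_i^2d\in[l,l+1)$. Summing over $k$, $l$ and $i$ yields $\sum_r\E N_r^2\le Cw$.

The process $X$ is Markov, and its transition operator over time $t$ contracts centred $L^2$ functions by the factor $e^{-t/2}$. Therefore
\[
|\mathrm{Cov}(N_r,N_s)|\le e^{-(|r-s|-1)/2}(\E N_r^2\,\E N_s^2)^{1/2}\quad\text{for }r\ne s,
\]
and $\Var N\le Cw$. As $\E N\ge w/6$, Chebyshev's inequality and \eqref{eq:Jw} give $\pi(b)\le P(N=0)\le C/J_0(b)$. If $\zeta=\max_kz_k^->0$, we also have $\pi(b)\le\bar\Phi(\zeta)\le1/\zeta$. Together these bounds prove (a).

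\underline{(b):} All covariances of $X$ are positive. By Slepian's inequality \cite{Sle}, $\pi(b)$ can only decrease if the clusters are made independent. Thus
\[
\pi(b)\ge\prod_{i\in\mathcal D}(1-\beta_i),\qquad\beta_i=P\Bigl(\max_{|u|\le g_i^{-2}}X(u)>z_i\Bigr).
\]
If $z_i\ge1$, the reflection principle gives
\[
\beta_i\le2\bar\Phi(g_ie^{-1/g_i^2})\le\min\{2\bar\Phi(1/e),\,e^2w_i\}.
\]
Since $2\bar\Phi(1/e)<1$ and $w\le2M$, the product of these factors is at least $e^{-CM}$. If $z_i<1$, then $w_i>1/2$, so there are at most $4M$ such factors. Each is at least $P(\max_{|u|\le1}X(u)\le-M)>0$.

\underline{(c):} We have $\tilde b^+\ge b^+-f$. So \eqref{eq:CM} and (b) give $\pi(\tilde b)\ge e^{-M}c(M)^2$. Now apply (a).
\end{proof}

\begin{lemma}\label{lem:Poi}
Let $\Pi$ be a Poisson process of rate one, and let $b_n:A_n\to\R$ be any sequence of boundaries.
\begin{enumerate}[(a)]
\item If $J(b_n)$ is bounded, then $\liminf P\bigl(\Pi(1)=0,\ \Pi(x)<b_n(x)\vee1\text{ for all }x\in A_n\bigr)>0$.
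\item The following are equivalent:
\begin{enumerate}[(i)]
\item $J(b_n)\to\infty$.
\item $P(\Pi(x)\ge b_n(x)\text{ for some }x\in A_n\text{ with }x\ge K)\to1$ for every $K\ge1$.
\item $P(\Pi(x)\ge b_n(x)\vee K\text{ for some }x\in A_n)\to1$ for every $K\ge1$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{KMT}, $\Pi$ and $W$ can be coupled so that $\Pi(x)-x-W(x)=O(\log x)$ almost surely as $x\to\infty$. The function $f(x)=\min\{x,x^{1/3}\}$ has $\|f\|<\infty$, and the events
\[
E_K=\{|\Pi(x)-x-W(x)|<f(x)\text{ for all }x\ge K\}
\]
satisfy $P(E_K)\to1$ as $K\to\infty$.

\underline{(a):} By Lemma \ref{lem:BM}(b) and \eqref{eq:CM}, there is $c>0$ such that $W(x)+f(x)\le b_n(x)^+-x$ holds on all of $A_n$ with probability at least $c$. Choose $K\ge1$ with $P(E_K)\ge1-c/2$. Then, with probability at least $c/2$, $\Pi(x)-\Pi(K)<b_n(x)^+$ for all $x\in A_n\cap[K,\infty)$. This event is independent of $\{\Pi(K)=0\}$. So the probability in (a) is at least $e^{-K}c/2$.

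\underline{(b):} Since $\Pi(x)\to\infty$, (ii) implies (iii). By (a), applied to subsequences, (iii) implies (i). Now assume (i). Passing to subsequences, we have two cases.

In the first case $z_n(x_n)\to-\infty$ for some $x_n\in A_n$. Then $x_n\to\infty$, because $z_n(x)\ge-\sqrt x$, and (ii) follows from Chebyshev's inequality.

In the second case $J_0(b_n)\to\infty$. By subadditivity and \eqref{eq:Jbounded}, this remains true after restriction to $A_n\cap[K,\infty)$. By Lemma \ref{lem:BM}(a) and \eqref{eq:CM}, with probability tending to one some $x$ in this set has $W(x)-f(x)>b_n(x)^+-x$. So the lower limit of the probability in (ii) is at least $P(E_K)$. That probability is decreasing in $K$, and (ii) follows by letting $K\to\infty$.
\end{proof}

Since the sequence $(b_n)$ is arbitrary, the lemma holds uniformly. The bound in (a) is uniform over $\{J\le M\}$, and the limits in (b) are uniform over $\{J\ge M_n\}$ whenever $M_n\to\infty$. In particular, (b) extends to random boundaries independent of $\Pi$, with convergence in probability in (i).

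\subsection{Proof of Theorem \ref{thm:integral}}
For $L\in\R$ put $b^{[L]}(x)=b(x)+Lx/\sqrt{m_0}$. The function $f(x)=|L|\min\{x,m_0\}/\sqrt{m_0}$ has $\|f\|=|L|$. By Lemma \ref{lem:BM}(c), for fixed $L$, a bound on either of $J(b)$ and $J(b^{[L]})$ gives a bound on the other.

Let $N(x)=V(x/m_0)$ for $0\le x\le\theta m_0$, and let $G_L=\{|V(\lambda)-\lambda m_0|\le L\sqrt{m_0}\}$ for $L>0$. Then $P(G_L)\ge1-L^{-2}$. Given $\G$, the number of jumps of $N$ is binomial with parameters $V(\lambda)$ and $\theta/\lambda\in(0,1)$. For $\Pi$ on $[0,\theta m_0]$ it is Poisson with mean $\theta m_0$. Given their number, the jumps of both processes are i.i.d.\ uniform.

Take any sequence of outcomes in $G_L$. Both counting distributions are then tight around $\theta m_0$ on the scale $\sqrt{m_0}$. By the local limit theorem, both have point masses of exact order $m_0^{-1/2}$ on each window $\theta m_0+O(\sqrt{m_0})$. So the conditional law of $N$ and the law of $\Pi$ on $[0,\theta m_0]$ are mutually contiguous. Consequently, Lemma \ref{lem:Poi} holds for $N$ conditionally on $\G$, uniformly on $G_L$.

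\underline{(a):} Choose $M_m\to\infty$ with $P(J(b)\ge M_m)\to1$, and fix $L>0$. Uniformly on $G_L\cap\{J(b)\ge M_m\}$, the conditional probability that $N(x)\ge b^{[L]}(x)\vee1$ for some $x\in[1,\theta m_0]$ tends to one. If this occurs and $\widehat\rho\le\rho+L/\sqrt{m_0}$, then $t=x/m_0$ satisfies $R(t)\ge\widehat\rho x=\hm t/\alpha$. Hence $T\ge t$ and $V\ge N(x)\ge1$. Letting $L\to\infty$ gives $\FWER\to1$.

\underline{(b):} Suppose that $P(J(b)\le M)\ge2\delta>0$ along a subsequence. Define
\[
H=\{\widehat\rho\ge\rho-L/\sqrt{m_0}\},\qquad B=\{N(1)=0,\ N(x)<b^{[-L]}(x)\vee1\text{ for all }x\in[1,\theta m_0]\}.
\]
By tightness and Markov's inequality we can fix $L$ so large that the $\G$-measurable event
\[
G_L\cap\{J(b)\le M\}\cap\{P(H\mid\G)\ge1/2\}
\]
has probability at least $\delta$. On this event, Lemma \ref{lem:Poi}(a) gives $P(B\mid\G)\ge c>0$ for large $m$. Given $\G$, both $B$ and $H$ are increasing in the true null $p$-values in $[0,\lambda]$. By Harris' inequality, $P(B\cap H)\ge c\delta/2$.

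On $B\cap H\cap\{T\le\theta\}$ put $x=m_0T$. If $x<1$, then $V\le N(1)=0$. If $x\ge1$, then \eqref{eq:T} gives $V=N(x)\ge\widehat\rho x-S(T)\ge b^{[-L]}(x)$, and $B$ again forces $V=0$. By (S), this contradicts $\FWER\to1$.\qed

\subsection{Proof of Theorem \ref{thm:iid}}
Let $A=[1,\theta m_0]$, $\nu(x)=m_1F_{1,m}(x/m_0)$ and $1/r\le\rho\le r$. Extend the false null $p$-values to an infinite i.i.d.\ sequence, and let $n$ be an independent Poisson variable with mean $m_1$. Let $\tilde S(t)$ count the values in $[0,t]$ among the first $n$ terms. Put $\tilde b(x)=\rho x-\tilde S(x/m_0)$.

\emph{Step 1: $J(\tilde b)\to\infty$ iff $J(\bar b)\to\infty$.} Take $\Pi$ independent of $\tilde S$. The process $U(x)=\Pi(x)+\tilde S(x/m_0)$ has the same law as $\Pi(\mu(x))$. By Lemma \ref{lem:Poi}(b), $J(\tilde b)\to\infty$ iff $P(B_K)\to1$ for all $K\ge1$, and $J(\bar b)\to\infty$ iff $P(B'_K)\to1$ for all $K\ge1$, where
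\[
B_K=\{U(x)\ge\rho x\text{ for some }x\in A,\ x\ge K\},\qquad B'_K=\{U(x)\ge\rho x\vee K\text{ for some }x\in A\}.
\]
Clearly $B_{rK}\subset B'_K$. If $K\le\theta m_0$, replacing $x$ by $x\vee K$ shows $B'_{rK}\subset B_K$. This proves the equivalence.

\emph{Step 2: $J(b)\to\infty$ iff $J(\tilde b)\to\infty$.} Passing to subsequences, we may assume that $\sup_{x\in A}\nu(x)/x$ either tends to infinity or is at most a constant $\Gamma>0$.

In the first case take $x_m\in A$ with $\nu(x_m)/x_m\to\infty$, and put $y_m=x_m\vee\min\{\sqrt{\nu(x_m)},\theta m_0\}$. Then $y_m\to\infty$ and $\nu(y_m)/y_m\to\infty$. By Chebyshev's inequality, $b(y_m)$ and $\tilde b(y_m)$ are negative with probability tending to one. Then both functionals are at least $\sqrt{y_m}$.

In the second case we may assume $m_1\ge1$, since otherwise $b=\tilde b$. Given $n$, the difference $|S-\tilde S|$ is the counting function of $|n-m_1|=O_P(\sqrt{m_1})$ i.i.d.\ variables with distribution function $F_{1,m}$. Apply the second inequality in \eqref{eq:doob} to them through the quantile transformation. We obtain a tight sequence $\xi_m$ such that, on $A$,
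\[
|b(x)-\tilde b(x)|\le\xi_m\sqrt{m_1}\,F_{1,m}(x/m_0)\le\xi_mf(x),\qquad f(x)=\min\{\Gamma x/\sqrt{m_1},\sqrt{m_1}\}.
\]
Since $\|f\|^2=\Gamma$, Lemma \ref{lem:BM}(c) completes the proof.\qed

\subsection{Proof of Corollary \ref{cor:concave}}
By Theorem \ref{thm:main}(b), we must show that \eqref{eq:concave} is equivalent to $\FWER\to1$. On $[1,\theta m_0]$ the function $\mu$ is continuous, $\mu(x)\ge x$, and $\mu(x)/x$ is decreasing. Condition \eqref{eq:concave} says that $\liminf\mu(x)/x\ge\rho$ for each $x\ge1$. Below, $z$ and $h$ belong to $\bar b$.

Assume \eqref{eq:concave}. Choose constants $\rho_m\to\rho$ with $P(\widehat\rho\le\rho_m)\to1$, and fix $K>1$. For large $m$ and all $x\in[1,K]$,
\[
z(\mu(x))\le\bigl(\rho_m-\mu(K)/K\bigr)^+\sqrt K\le1.
\]
So $h=1$ on $[\mu(1),\mu(K)]$. Also $-z(\mu(1))\ge\sqrt{\mu(1)}-\rho_m$. Therefore
\[
J(\bar b)\ge\frac12\log\frac{\mu(K)}{\mu(1)}+\sqrt{\mu(1)}-\rho_m\ge\frac12\log K-\rho_m.
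\]
Thus $J(\bar b)\to\infty$. Theorems \ref{thm:iid} and \ref{thm:integral}(a) give $\FWER\to1$.

If \eqref{eq:concave} fails, then $\mu(K)\le(\rho-2\eta)K$ along a subsequence, for some $K\ge1$ and $\eta>0$. Take $\rho_m=\rho-\eta$. For $x\ge K$ we have $z(\mu(x))\ge(\eta/\rho)\sqrt{\mu(x)}$, and for $x\le K$ we have $\mu(x)\le\rho K$. So $z\ge-\sqrt{\rho K}$, and \eqref{eq:Jbounded} applies with $x_0=1$. Hence $J(\bar b)$ is bounded along the subsequence. Theorems \ref{thm:iid} and \ref{thm:integral}(b) show that $\FWER\not\to1$.\qed

\subsection{Proof of Example \ref{ex:loglog}}
The function $y_m(x)-x$ is convex, vanishes at $0$, and exceeds $m_1$ at $x=m_0$ for large $m$. So $F_{1,m}$ is a distribution function. Take $\theta=\alpha$. Let $y_0=\gamma^2/(\rho-1)^2$, and let $y_1$ solve $(\rho-1)y_1=\rho m_1+\gamma\sqrt{y_1}$. Then $y_1\sim m_1/(1-\alpha)$. As a function of $y=\mu(x)$, the standardized gap is
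\[
z(y)=\begin{cases}(\rho-1)\sqrt y,&y\le y_0,\\ \gamma,&y_0\le y\le y_1,\\ ((\rho-1)y-\rho m_1)/\sqrt y,&y\ge y_1.\end{cases}
\]
It is positive, which means $\E R(t)<mt/\alpha$. In the third range $z(y)/\sqrt y$ is increasing, so $z(y)\ge\gamma\sqrt{y/y_1}$. By \eqref{eq:Jbounded}, the first and third ranges contribute $O(1)$ to $J_0$. Since $1\le\mu(1)\le\rho$, the middle range alone gives
\[
\psi(\gamma)\log\frac{y_1}{y_0\vee\mu(1)}+4\int_\gamma^\infty e^{-s^2/2}ds=\psi(\gamma)\log m_1+O(1).
\]
Thus $J(\bar b)=\psi(\gamma)\log m_1+O(1)$. Now apply Theorem \ref{thm:iid} and Corollary \ref{cor:tail}.\qed

\subsection{Proof of Theorem \ref{thm:gauss}}
It suffices to verify \eqref{eq:LLN} and \eqref{eq:DEL}. Let $\Sigma$ be the correlation matrix. As in \cite{DR}, expand $\mathbf 1\{p_i\le t\}$, $i\in I_0$, in orthonormal Hermite polynomials of $X_i$, with coefficients $c_k$. Mehler's formula gives
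\[
\Var V(t)=\sum_{k\ge1}c_k^2\sum_{i,j\in I_0}(\Sigma_{ij})^k,\qquad\sum_{k\ge1}c_k^2=t(1-t).
\]
For $k=1$ the inner sum is at most $m_0/\tau$. For $k\ge2$ it is at most $\sum_{i,j\in I_0}(\Sigma_{ij})^2\le m_0/\tau$. So $\Var V(t)\le m_0t/\tau$. Let $\delta\in(0,1)$, and apply Chebyshev's inequality at the points $(1+\delta)^jK/m_0<1$, $j\ge0$. Except with probability $\sum_j(\tau\delta^2K)^{-1}(1+\delta)^{-j}=O(1/K)$, the ratio $V(t)/(m_0t)$ is within $\delta$ of $1$ at all these points and at $t=1$. By monotonicity of $V$, it then lies in $[(1-\delta)/(1+\delta),(1+\delta)^2]$ for all $t\ge K/m_0$. This proves \eqref{eq:LLN}.

For \eqref{eq:DEL} write $X=Y+\sqrt\tau Z$, where $Y$ is Gaussian with covariance $\Sigma-\tau I$ and $Z$ is an independent standard Gaussian vector. Given $Y$, the $p$-values are independent. Denote their conditional distribution functions by $F_i$. Let $t=K/m_0$, and let $u_t\sim\sqrt{2\log m_0}$ be the corresponding normal critical value. By a union bound,
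\[
\max_{i\in I_0}|Y_i|\le\sqrt{(2-\tau)\log m_0}
\]
with probability tending to one. On this event, for large $m$, $i\in I_0$ and $s\ge u_t$, the conditional density of $X_i$ at $\pm s$ is at most half of its value at $\pm(s-1)$. Since $u_t-1$ eventually exceeds the critical value for $\lambda$, we get $r_i:=F_i(t)/F_i(\lambda)\le1/2$ for all $i\in I_0$.

Let $\mathcal H=\sigma(Y)\vee\G$ and $I'=\{i\in I_0:p_i\le\lambda\}$. With probability tending to one,
\[
D:=P(V(t)=0\mid\mathcal H)=\prod_{i\in I'}(1-r_i)\ge\exp\Bigl(-2\sum_{i\in I'}r_i\Bigr).
\]
As $\E\sum_{i\in I'}r_i=\sum_{i\in I_0}\E F_i(t)=K$, the sequence $1/D$ is tight. Given $\mathcal H$, the $p_i$, $i\in I'$, are independent. As in \eqref{eq:harris}, Harris' inequality gives
\[
P(T\le t\mid\mathcal H)\le P(V=0\mid\mathcal H)/D.
\]
If $P(V=0)\to0$, the right-hand side tends to $0$ in probability. Bounded convergence yields \eqref{eq:DEL}.\qed

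\end{document}
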